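\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\begin{document}

\title{Ultimate Reach of the LHC for Pair-Produced Scalar Leptoquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reach of one LHC experiment for scalar leptoquark pairs, with
$3000~{\rm fb}^{-1}$ at 14~TeV, is bounded from both sides. Published Run~2
yields are carried to higher masses by analytic inequalities, which hold at
leading order under stated assumptions on the parton densities and the
detector. In the $\rm LQ\,LQ\to(eq)(eq)$ channel a $5\sigma$ discovery is
possible up to 2.2~TeV and an exclusion up to 2.4~TeV, whereas earlier
projections placed even the exclusion reach at 1.8--2~TeV. Lepton exchange is
shown to leave at least $5/9$ of the QCD rate at every point of phase space.
Discovery up to 2.07~TeV and exclusion up to 2.28~TeV therefore hold for every
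chiral Yukawa coupling that gives a narrow, promptly decaying state. No analysis
of QCD pair production in this data set can exclude masses above about
2.65~TeV. The $\rm(\mu b)(\mu b)$ and $\rm(\nu b)(\nu b)$ channels are also
considered.
\end{abstract}

\section{Introduction and phenomenology}

Leptoquarks (LQs) are coloured bosons that turn a quark into a lepton. They
appear in unified and composite theories and, as squarks, in supersymmetry
without $R$-parity. We use the classification of Buchm\"uller, R\"uckl and Wyler
\cite{BRW}, in which a scalar LQ of mass $M$ has a chiral Yukawa coupling
$\lambda$, a partial width $\lambda^2M/16\pi$ and a branching fraction
$\beta={\cal B}({\rm LQ}\to\ell{\rm q})$ equal to 1, 0.5 or 0. For
$10^{-6}\lesssim\lambda\lesssim1$ it is narrow and decays promptly. This range
is assumed throughout, and only one species is counted at a time.

Mitsou, Benekos, Panagoulias and Papadopoulou \cite{Mitsou} found that ATLAS
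could discover scalar LQ pairs up to $M\simeq1.3$~TeV with
$30~{\rm fb}^{-1}$. Such masses have since been excluded in the charged-lepton
channels. Here we determine how far the same process can be followed with the
final data set of the High-Luminosity LHC (HL-LHC).

Pair production is usually treated as independent of $\lambda$. This is true of
gluon fusion, but in $\rm q\bar q$ annihilation $t$-channel lepton exchange
interferes destructively with the QCD diagram. Reductions of the total rate by
up to 15\% were found numerically in Ref.~\cite{DFG}, and the effect is included
in Refs.~\cite{BFKS,Bhaskar}. It can be bounded for all couplings, masses and
selection cuts at once, as follows.

Consider ${\rm q}_i(p_1)\,\bar{\rm q}_j(p_2)\to{\rm LQ}_a(k_1)\,
\overline{\rm LQ}_b(k_2)$, where the subscripts are colour indices and LQ
denotes the colour triplet. Let $P$ project on the quark chirality that couples
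to the LQ. For massless fermions the two tree diagrams have the same spinor
structure,
\begin{equation}
{\cal M}=\bar v(p_2)\,\gamma_\mu k_1^\mu\,P\,u(p_1)
\left[\frac{2g_s^2}{\hat s}\,T^A_{ji}T^A_{ab}
+\frac{|\lambda|^2}{\hat t}\,\delta_{ai}\delta_{jb}\right],
\qquad \hat t=(p_1-k_1)^2<0 .
\label{eq:amp}
\end{equation}
This covers both fermion numbers, $F=0$ and $F=2$, which differ only by charge
conjugation of the exchanged lepton. The tensors $O=2T^A_{ji}T^A_{ab}$ and
$I=\delta_{ji}\delta_{ab}/3$ are orthogonal, have squared norms 8 and 1, and
satisfy $\delta_{ai}\delta_{jb}=O+I$. The bracket in Eq.~(\ref{eq:amp}) is thus
$(g_s^2/\hat s)[(1-z)O-zI]$, with $z=|\lambda|^2\hat s/(g_s^2|\hat t|)$. The
opposite chirality has $z=0$. Summing over colours and chiralities gives
\begin{equation}
\frac{d\hat\sigma_{\rm q\bar q}(\lambda)}{d\hat\sigma_{\rm q\bar q}(0)}
=\frac12\left[1+\frac{8(1-z)^2+z^2}{8}\right]
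=\frac59+\frac{9}{16}\left(z-\frac89\right)^2\ \ge\ \frac59 .
\label{eq:floor}
\end{equation}

A scalar decays isotropically, so at fixed branching fractions
Eq.~(\ref{eq:floor}) also holds for the distribution of the decay products. The
number of pairs passing \emph{any} selection is therefore at least $\rho$ times
the QCD prediction, where
\begin{equation}
\rho=1-\tfrac49 f\ \ge\ \tfrac59
\label{eq:rho}
\end{equation}
and $f$ is the fraction of the selected QCD signal that comes from annihilation
of the coupled quark flavours. The bound survives generation mixing. For a matrix
of chiral couplings, $|\lambda|^2$ becomes $\sum_\ell|\lambda_{{\rm q}\ell}|^2$,
while annihilation of different flavours has no QCD counterpart and only adds
events.

The constant in Eq.~(\ref{eq:floor}) is sharp. At threshold $\hat s=4|\hat t|$,
and equality is reached for $|\lambda|^2=2g_s^2/9$, i.e.\ $\lambda\simeq0.47$.
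For the customary value $\lambda=0.3$ the ratio at threshold is already 0.71.
Results are given below for $\rho=1$, which applies at small $\lambda$, and for
$\rho=5/9$, which covers every $\lambda$.

\section{Exclusion limits and earlier projections}

With the full Run~2 data and $\beta=1$, ATLAS excludes scalar LQs below 1.8~TeV
for eq decays and 1.7~TeV for $\mu$q decays \cite{ATLASll}, and below 1.9~TeV
for eb decays \cite{ATLASstop}. CMS reports observed (expected) limits of
1.71 (1.76)~TeV for eq \cite{CMSee} and 1.81 (1.81)~TeV for $\mu$b
\cite{CMSmub}. For $\nu$b decays the observed and expected ATLAS limits are both
1.26~TeV \cite{ATLAScomb}. All of these are at 95\% confidence level and neglect
lepton exchange. Resonant lepton--quark production reaches higher masses, but
only for large couplings \cite{resonant}.

For the HL-LHC, a fast-simulation study of the $\mu\mu$jj channel found an
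exclusion reach of 1.8~TeV \cite{ACM}. An earlier extrapolation gave about 2~TeV
\cite{AGY}. For decays to a top quark and a charged lepton, CMS projects at most
1.7~TeV for discovery and 1.9~TeV for exclusion \cite{YR}. We are not aware of a
projection that goes appreciably beyond these for QCD pair production of a single
scalar.

\section{Signal and background evaluation}
\label{sec:method}

No events are simulated in this work. We take a selection $R$ which an experiment
has designed and fully simulated for a mass $M_0$, at $\sqrt{s_0}=13$~TeV and
luminosity $L_0$. For a mass $M=\kappa M_0$ at $\sqrt s=14$~TeV and
$L=3000~{\rm fb}^{-1}$ we use the rescaled selection $\kappa R$: all measured
momenta are divided by $\kappa$ before the original cuts or classifier are
applied. It is convenient to define
\begin{equation}
M'=\tfrac{13}{14}\,M,\qquad r=M'/M_0 ,
\end{equation}
and we always have $r\ge1$.

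Extrapolation with parton luminosities is a standard idea \cite{reach}, applied
to LQs in Ref.~\cite{AGY}. It normally requires a choice of the partonic
composition of the background, and the background is evaluated at a single
partonic energy. The inequality derived here needs neither. It rests on three
assumptions.
\begin{enumerate}
\item[(i)] The background is described by tree-level scattering of massless
particles, of any multiplicity, at fixed renormalization and factorization
scales. Detector efficiencies and relative resolutions keep their Run~2 values
under the rescaling.
\item[(ii)] For each parton density $f_i$, the ratio $xf_i(x)/w(x)$ does not
increase with $x$ in the range probed. We use either $w=1$ or
$w=\sqrt x\,(1-x)^4$.
\item[(iii)] The signal efficiency of $\kappa R$ at mass $\kappa M_0$ equals that
of $R$ at mass $M_0$.
\end{enumerate}
The choice $w=1$ only states that $xf_i$ is falling at TeV scales. The second
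choice is modelled on the hardest density, that of the u quark, whose
counting-rule power $(1-x)^3$ is raised by about one unit in the evolution to
such scales. We have not tested it against fitted grids, so the main result is
given for both choices. Assumption (iii) follows from (i) at fixed LQ velocities,
and neglects only the change of the velocity spectrum.

Write $F_i(x)=xf_i(x)$, with $F_i=0$ for $x\ge1$. Let
$\hat\sigma_{ij}(x_1,x_2)\ge0$ be the partonic background cross section accepted
by $R$ at $\sqrt{s_0}$, so that the published background is
\begin{equation}
B_0=L_0\sum_{ij}\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,
F_i(x_1)F_j(x_2)\,\hat\sigma_{ij}(x_1,x_2).
\end{equation}
A parton with fraction $rx$ at $\sqrt s$ has $\kappa$ times the energy of one
with fraction $x$ at $\sqrt{s_0}$. By (i) and dimensional analysis, multiplying
all momenta and cuts by $\kappa$ divides $\hat\sigma_{ij}$ by $\kappa^2$. The
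background accepted by $\kappa R$ is therefore
\begin{equation}
B=\frac{L}{\kappa^2}\sum_{ij}\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}\,
F_i(rx_1)F_j(rx_2)\,\hat\sigma_{ij}(x_1,x_2).
\end{equation}
By (ii), $F_i(rx)\le F_i(x)\,w(rx)/w(x)$ for $rx<1$. For $w=1$ this gives
\begin{equation}
B\le\frac{L}{L_0}\,\frac{B_0}{\kappa^2}.
\label{eq:weak}
\end{equation}
For the second choice of $w$, suppose that $R$ imposes $x_1x_2\ge x_0^2$. The
function
\[
g(y)=\ln\frac{1-re^y}{1-e^y}=-\sum_{n\ge1}\frac{r^n-1}{n}\,e^{ny}
\]
is concave and non-increasing, term by term. Hence
$g(\ln x_1)+g(\ln x_2)\le2g(\ln\sqrt{x_1x_2})\le2g(\ln x_0)$, and
\begin{equation}
B\le\frac{L}{L_0}\,\frac{B_0}{\kappa^2}\;r\left(\frac{1-rx_0}{1-x_0}\right)^{8}.
\label{eq:strong}
\end{equation}

For the signal we take the 13~TeV cross section $\sigma_{13}$ of a
colour-triplet scalar at approximate NNLO+NNLL \cite{NNLL}, as in
Ref.~\cite{ATLASll}. Its uncertainty near 2~TeV is about 25\%. The same
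dimensional argument gives $\sigma_{14}(M)=(13/14)^2\sigma_{13}(M')$ at a fixed
scale $\mu$. Raising $\mu$ from $M'$ to $M$ lowers this slightly. We allow for a
dependence as steep as $1/\mu$, which exceeds the usual leading-order variation,
and use
\begin{equation}
\sigma_{14}(M)=(13/14)^3\,\sigma_{13}(M')=0.80\,\sigma_{13}(M').
\label{eq:signal}
\end{equation}

Since the backgrounds are small, $S/\sqrt B$ would overstate the significance.
We use the median significances for discovery and exclusion \cite{CCGV},
\begin{align}
Z_d^2&=2\left[(S+B)\ln\left(1+\frac SB\right)-S\right]
=2\int_0^S\ln\left(1+\frac vB\right)dv,\label{eq:Zd}\\
Z_e^2&=2\left[S-B\ln\left(1+\frac SB\right)\right]
=2\int_0^S\frac{v\,dv}{B+v},\label{eq:Ze}
\end{align}
summed over bins if there are several. Discovery requires $Z_d\ge5$, and
exclusion with the ${\rm CL}_s$ method \cite{CLs} requires $Z_e\ge1.96$. The
integrals show that both increase with $S$ and decrease with $B$, so an upper
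bound on $B$ gives a lower bound on the reach. They also show that $Z_d\ge Z_e$,
because $\ln(1+u)\ge u/(1+u)$.

A bound can be obtained even when only the expected mass limit $M_0$ of a search
is used. Suppose that in every bin the signal is multiplied by at least $k$ and
the background by at most $m$, with $k\le m$. Then
\[
\int_0^{kS}\frac{v\,dv}{mB+v}=k^2\int_0^S\frac{v\,dv}{mB+kv}
\ \ge\ \frac{k^2}{m}\int_0^S\frac{v\,dv}{B+v}.
\]
At an expected limit computed with the asymptotic formulae the profiled
significance is 1.96, and fixing the nuisance parameters can only increase it.
The statistical significances of the new search thus obey
\begin{equation}
Z_d\ge Z_e\ge1.96\,\frac{k}{\sqrt m},\qquad
k=\frac{L}{L_0}\,\frac{0.80\,\sigma_{13}(M')}{\sigma_{13}(M_0)},\qquad
m=\frac{L}{L_0\kappa^2},
\label{eq:km}
\end{equation}
whatever the binning and the background shape. The values of $k$ and $m$ follow
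from (iii) and Eqs.~(\ref{eq:signal}) and (\ref{eq:weak}), applied bin by bin.

\section{Leptons plus jets channel ($\ell\ell$jj)}

We start from the CMS search for two electrons and two jets \cite{CMSee}, with
$L_0=138~{\rm fb}^{-1}$. It is a counting experiment with one boosted decision
tree for each mass hypothesis, and it applies to every quark flavour except top.

\subsection{Background}

The CMS yields needed here are listed in Table~\ref{tb:cms}. The background does
not decrease with mass, because the CMS optimization requires about half a
background event to remain in each selection. The high-mass selections are
consequently loose, with an efficiency that levels off near 55\%. This costs
little at $138~{\rm fb}^{-1}$, but it would leave about nine background events
at the HL-LHC.

\begin{table}[ht]
\caption{Yields in the eejj channel for $\beta=1$ and $138~{\rm fb}^{-1}$ at
13~TeV, from Table~2 of Ref.~\cite{CMSee}.}\label{tb:cms}
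\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
Mass (TeV) & Signal & Background & Data\\ \hline\hline
1.6 & 6.96 & $0.42\pm0.11$ & 0\\ \hline
1.9 & 1.351 & $0.53\pm0.14$ & 1\\ \hline
2.0 & 0.783 & $0.47\pm0.13$ & 1\\ \hline
2.1 & 0.446 & $0.47\pm0.11$ & 1\\ \hline
2.2 & 0.251 & $0.44\pm0.10$ & 1\\ \hline
\end{tabular}
\end{center}
\end{table}

We therefore rescale the tighter selection designed for $M_0=1.6$~TeV, and add
the cut $m_{\rm eejj}>1.8\,M$. This cut cannot increase the background. It lies
10\% below the production threshold, so it removes little signal. It gives
$x_0=1.8M_0/\sqrt{s_0}=0.2215$, and Eq.~(\ref{eq:strong}) becomes
\begin{equation}
B\le\frac{7.87}{r}\left(\frac{1-0.2215\,r}{0.7785}\right)^8 .
\label{eq:B}
\end{equation}
The weaker bound (\ref{eq:weak}) reads $B\le7.87/r^2$.

Of the 0.42 background events, 0.366 come from $\rm Z/\gamma^*$+jets with
$m_{\rm ee}>220$~GeV, for which assumption (i) is appropriate. The remaining
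0.055 come from misidentified electrons, dibosons and single top quarks, for which
it is less accurate. If the rescaling did not suppress these at all, they would
give 1.2 events. This is covered below by doubling the total background.

\subsection{Analysis}

CMS normalizes the signal to the next-to-leading order cross section
\cite{toolbox}, about 0.11~fb at 1.6~TeV. The efficiency of the chosen selection
is then $6.96/(138\times0.11)\simeq0.46$, and we use 0.45 after the additional
cut. With Eq.~(\ref{eq:signal}) the expected signal is
\begin{equation}
S=\rho\,\beta^2\times1080~{\rm fb}^{-1}\times\sigma_{13}(M').
\label{eq:S}
\end{equation}
Table~\ref{tb:ee} gives the yields and significances that follow from
Eqs.~(\ref{eq:B}) and (\ref{eq:S}). The reach is found by interpolating $\ln Z$
linearly in $M$ and is listed in Table~\ref{tb:reach}.

\begin{table}[ht]
\caption{Signal for $\rho=\beta=1$, upper bound on the background, and resulting
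significances in the eejj channel for $3000~{\rm fb}^{-1}$ at
14~TeV.}\label{tb:ee}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$M$ & $M'$ & $\sigma_{13}(M')$ & & &
\multicolumn{2}{c|}{$\rho=1$} & \multicolumn{2}{c|}{$\rho=5/9$}\\ \cline{6-9}
(TeV) & (TeV) & (fb) & $S$ & $B$ & $Z_d$ & $Z_e$ & $Z_d$ & $Z_e$\\ \hline\hline
1.72 & 1.6 & 0.142   & 153  & 7.87 & 25.8 & 16.1 & 17.0 & 11.5\\ \hline
1.83 & 1.7 & 0.0796  & 86.0 & 6.42 & 17.9 & 11.7 & 11.7 & 8.3\\ \hline
1.94 & 1.8 & 0.0451  & 48.7 & 5.24 & 12.4 & 8.5  & 8.0  & 5.9\\ \hline
2.05 & 1.9 & 0.0258  & 27.9 & 4.28 & 8.60 & 6.21 & 5.44 & 4.23\\ \hline
2.15 & 2.0 & 0.0148  & 16.0 & 3.49 & 5.92 & 4.47 & 3.68 & 2.99\\ \hline
2.26 & 2.1 & 0.00858 & 9.27 & 2.85 & 4.07 & 3.21 & 2.49 & 2.10\\ \hline
2.37 & 2.2 & 0.00499 & 5.39 & 2.32 & 2.78 & 2.28 & 1.68 & 1.46\\ \hline
2.48 & 2.3 & 0.00290 & 3.13 & 1.89 & 1.88 & 1.60 & 1.12 & 1.01\\ \hline
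\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Mass reach in TeV in the eejj channel. The last four rows are separate
variations of the first.}\label{tb:reach}
\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
Case & Discovery & Exclusion\\ \hline\hline
$\beta=1$, small $\lambda$ & 2.20 & 2.41\\ \hline
$\beta=1$, every $\lambda$ & 2.07 & 2.28\\ \hline
$\beta=0.5$, small $\lambda$ & 1.89 & 2.10\\ \hline
$\beta=0.5$, every $\lambda$ & 1.76 & 1.97\\ \hline\hline
$w=1$ in assumption (ii) & 2.17 & 2.37\\ \hline
Background doubled & 2.14 & 2.36\\ \hline
Signal reduced by 25\% & 2.14 & 2.35\\ \hline
Loose CMS selections ($r=1$, efficiency 0.55) & 2.16 & 2.36\\ \hline
\end{tabular}
\end{center}
\end{table}

For $\beta=1$ a discovery is possible up to $M\simeq2.2$~TeV and an exclusion up
to $M\simeq2.4$~TeV. Exact Poisson probabilities confirm the asymptotic formulae.
At 2.20~TeV one has $S=12.6$ and $B=3.2$, so the median count is 16. The
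background alone reaches this count with probability $2.9\times10^{-7}$, which
is $5.0\sigma$. The requirement of ten signal events made in Ref.~\cite{Mitsou}
is met as well. At 2.37~TeV the median background count is at most two, and the
median ${\rm CL}_s$ is below 0.04 for every $B\le2.32$.

The tables treat the background rate as known. A relative uncertainty $\delta$
can be represented by a control sample of $N=1/\delta^2$ events \cite{CLT}, which
gives
\begin{equation}
Z_d^2=2\left[n\ln\frac{n\,(B+N)}{B\,(n+N)}+N\ln\frac{B+N}{n+N}\right],
\qquad n=S+B .
\end{equation}
Suppose the present value $\delta=0.11/0.42$ is never improved. Then $Z_d=6.7$ at
2.05~TeV and 4.9 at 2.15~TeV. The discovery reach is still 2.1~TeV at small
$\lambda$, and 2.0~TeV for every $\lambda$.

Equation~(\ref{eq:rho}) also applies to the existing data. At 1.6~TeV at least
$\frac59\times6.96=3.9$ signal events are expected for $\beta=1$ and none was
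observed, so ${\rm CL}_s\le e^{-3.9}\simeq0.02$. This mass is thus already
excluded by pair production alone, for every $\lambda$.

For $\mu$b decays we apply Eq.~(\ref{eq:km}) to the expected CMS limit
\cite{CMSmub}, with $M_0=1.81$~TeV, $L_0=138~{\rm fb}^{-1}$ and
$\sigma_{13}(M_0)=0.0427$~fb. This understates $k$, since CMS used the smaller
next-to-leading order cross section. The statistical significance is at least
5.0, 3.0 and 1.8 at $M=2.05$, 2.15 and 2.26~TeV. The reach is therefore at least
2.0~TeV for discovery and 2.2~TeV for exclusion. Assumption (i) is less secure
here, because muon resolution and b-tagging deteriorate with momentum.

\section{Missing energy plus jets channel ($\nu\nu$jj)}

We next consider a leptoquark decaying only to $\nu$b. Its coupling to b quarks
leaves the production rate practically unchanged, since the fraction $f$ in
Eq.~(\ref{eq:rho}) is then very small.

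\subsection{Background}

The ATLAS search \cite{ATLASbb,ATLAScomb} selects two b-jets and large missing
transverse momentum, and bins the events in contransverse and effective mass. The
main background is $\rm Z(\to\nu\bar\nu)$+jets, with momenta well above the Z
mass. We rescale all thresholds and bin edges by $\kappa$ and use only the weaker
bound (\ref{eq:weak}), so that no individual yields are needed.

\subsection{Analysis}

Table~\ref{tb:nunu} follows from Eq.~(\ref{eq:km}) with $M_0=1.26$~TeV,
$L_0=139~{\rm fb}^{-1}$ and $\sigma_{13}(M_0)=1.145$~fb. The statistical reach is
at least 1.44~TeV for discovery and 1.63~TeV for exclusion. These values omit
systematic uncertainties, which matter more here than in the eejj channel. They
are close to the ATLAS projection for the equivalent sbottom search, about 1.3
and 1.6~TeV \cite{sbottom}, and we claim no improvement on it.

\begin{table}[ht]
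\caption{Scale factors and lower bound on the statistical significance in the
$\nu\nu$bb channel, for $\beta=0$ and $3000~{\rm fb}^{-1}$ at
14~TeV.}\label{tb:nunu}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ (TeV) & $M'$ (TeV) & $\sigma_{13}(M')$ (fb) & $k$ & $m$ &
$1.96\,k/\sqrt m$\\ \hline\hline
1.40 & 1.3 & 0.887 & 13.4 & 17.5 & 6.3\\ \hline
1.51 & 1.4 & 0.473 & 7.13 & 15.1 & 3.6\\ \hline
1.62 & 1.5 & 0.257 & 3.88 & 13.1 & 2.1\\ \hline
1.72 & 1.6 & 0.142 & 2.14 & 11.5 & 1.2\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Discussion and conclusions}

One HL-LHC experiment can discover a scalar leptoquark decaying to an electron
and a quark up to $M\simeq2.2$~TeV (1.9~TeV) for $\beta=1$ ($\beta=0.5$), and
exclude it up to 2.4~TeV (2.1~TeV). For $\beta=1$ the reach remains 2.07~TeV for
discovery and 2.28~TeV for exclusion under the most destructive interference that
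a chiral coupling can produce. The discovery reach thus lies above the present
limits of 1.7--1.9~TeV, and above the exclusion reach of 1.8--2~TeV previously
projected for the same luminosity in the dimuon channel.

Little room is left for further improvement. Under the signal hypothesis there is
a probability $e^{-L\sigma_{14}}$ that no pair is produced, and the data are then
distributed exactly as the background. For any test statistic, therefore,
${\rm CL}_{s+b}\ge e^{-L\sigma_{14}}\,{\rm CL}_b$. An exclusion requires
$L\sigma_{14}\ge\ln20$, or $\sigma_{14}\ge1.0\times10^{-3}$~fb. From
Table~\ref{tb:ee}, $\sigma_{14}=2.3\times10^{-3}$~fb at 2.48~TeV, falling by a
factor 1.72 every 0.108~TeV. The best attainable exclusion reach for QCD pair
production of one species with $\beta=1$ hence satisfies
\begin{equation}
2.4~{\rm TeV}\ \lesssim\ M_{\rm excl}\ \lesssim\ 2.65~{\rm TeV}.
\end{equation}
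With the present maximum efficiency of 55\% the upper value becomes 2.53~TeV.

Most of the gain over earlier projections comes from the background rejection
achieved by CMS \cite{CMSee}, as the last row of Table~\ref{tb:reach} shows. The
rescaled selection lowers the background by a further factor of at least 2.5--3.5
between 2.15 and 2.37~TeV, which is worth 30--55\% more luminosity.
Equation~(\ref{eq:floor}) removes the restriction to small couplings.

The mass values are projections, and they do not raise the best observed limits.
Equations~(\ref{eq:floor}), (\ref{eq:weak}) and (\ref{eq:strong}) are
leading-order statements applied to higher-order normalizations, and the last two
depend on the assumptions of Section~\ref{sec:method}. Each variation in
Table~\ref{tb:reach} moves the reach by less than 0.1~TeV. A full simulation of
the rescaled selection under HL-LHC pile-up would test assumptions (i) and (iii)
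directly. Combining ATLAS with CMS, or adding isospin partners and the
$\ell\nu$jj final state, would extend the reach.

\begin{thebibliography}{99}\small
\bibitem{BRW} W.~Buchm\"uller, R.~R\"uckl and D.~Wyler: Phys.\ Lett.\ B 191
(1987) 442.
\bibitem{Mitsou} V.~A.~Mitsou, N.~Ch.~Benekos, I.~Panagoulias and
Th.~D.~Papadopoulou: arXiv:hep-ph/0411189.
\bibitem{DFG} I.~Dor\v{s}ner, S.~Fajfer and A.~Greljo: arXiv:1406.4831.
\bibitem{BFKS} C.~Borschensky, B.~Fuks, A.~Kulesza and D.~Schwartl\"ander:
arXiv:2002.08971; arXiv:2108.11404.
\bibitem{Bhaskar} A.~Bhaskar {\it et al.}: arXiv:2312.09855.
\bibitem{ATLASll} ATLAS Collaboration: JHEP 10 (2020) 112, arXiv:2006.05872.
\bibitem{ATLASstop} ATLAS Collaboration: Phys.\ Rev.\ D 110 (2024) 092004,
arXiv:2406.18367.
\bibitem{CMSee} CMS Collaboration: CMS-EXO-24-019, arXiv:2612.17320.
\bibitem{CMSmub} CMS Collaboration: Phys.\ Rev.\ D 109 (2024) 112003,
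arXiv:2402.08668.
\bibitem{ATLAScomb} ATLAS Collaboration: Phys.\ Lett.\ B 854 (2024) 138736,
arXiv:2401.11928.
\bibitem{resonant} L.~Buonocore, U.~Haisch, P.~Nason, F.~Tramontano and
G.~Zanderighi: Phys.\ Rev.\ Lett.\ 125 (2020) 231804; ATLAS Collaboration:
arXiv:2507.03650; CMS Collaboration: arXiv:2608.28377.
\bibitem{ACM} B.~C.~Allanach, T.~Corbett and M.~Madigan: arXiv:1911.04455.
\bibitem{AGY} B.~C.~Allanach, B.~Gripaios and T.~You: JHEP 03 (2018) 021,
arXiv:1710.06363.
\bibitem{YR} ATLAS and CMS Collaborations: arXiv:1902.10229.
\bibitem{reach} G.~P.~Salam and A.~Weiler: {\it Collider Reach} (2014);
A.~Thamm, R.~Torre and A.~Wulzer: JHEP 07 (2015) 100, arXiv:1502.01701.
\bibitem{NNLL} W.~Beenakker, C.~Borschensky, M.~Kr\"amer, A.~Kulesza and
E.~Laenen: JHEP 12 (2016) 133, arXiv:1607.07741; top-squark values of the LHC
SUSY Cross Section Working Group.
\bibitem{CCGV} G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells: Eur.\ Phys.\ J.\ C
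71 (2011) 1554.
\bibitem{CLs} A.~L.~Read: J.\ Phys.\ G 28 (2002) 2693.
\bibitem{toolbox} I.~Dor\v{s}ner and A.~Greljo: JHEP 05 (2018) 126,
arXiv:1801.07641.
\bibitem{CLT} R.~D.~Cousins, J.~T.~Linnemann and J.~Tucker: Nucl.\ Instrum.\
Meth.\ A 595 (2008) 480.
\bibitem{ATLASbb} ATLAS Collaboration: JHEP 05 (2021) 093, arXiv:2101.12527.
\bibitem{sbottom} ATLAS Collaboration: ATL-PHYS-PUB-2014-010.
\end{thebibliography}

\end{document}
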